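\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pt}{\mathbin{\widehat\otimes_\pi}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[Complemented copies of $\ell_1$]
{A short proof of the dichotomy for complemented copies of $\ell_1$
in spaces of vector measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach space and let $(m_n)_n$ be a sequence of $X$-valued
measures dominated by a probability measure. Randrianantoanina proved that
there are convex combinations of the $m_n$ whose weak*-densities, tensored
with the unit vectors of $c_0$, are at almost every point either weakly
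Cauchy or eventually equivalent to the $\ell_1$-basis. We give a short
self-contained proof, based on one minimization and Mazur's lemma. It uses no
transfinite induction, measurable set-valued maps or separable reduction.
We also reprove the passage from densities back to measures when $X$ is
complemented in its bidual, and show that one direction of this passage fails
for general $X$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach space and $(\Omega,\Sigma,\lambda)$ a probability space.
We write $M(\Omega,X)$ for the Banach space of countably additive measures
$m:\Sigma\to X$ of bounded variation, normed by $|m|(\Omega)$, and
$M^\infty(\lambda,X)$ for the set of those with $|m|\le\lambda$. The unit
vector bases of $c_0$ and $\ell_1$ are $(e_n)_n$ and $(e_n^*)_n$. The
projective tensor product with $c_0$ detects complemented copies of $\ell_1$:
a bounded sequence $(x_n)_n$ has a subsequence that is equivalent to
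$(e_n^*)_n$ and spans a complemented subspace exactly when
$(x_n\otimes e_n)_n$ is not weakly null (see \cite{R1}).

Talagrand \cite{T} proved a pointwise form of Rosenthal's $\ell_1$-theorem for
sequences of vector-valued functions. Randrianantoanina obtained a
complemented version, first for Bochner spaces \cite[Theorem~1]{R1} and then
for vector measures \cite[Theorem~3.1]{R2}. The latter result is our subject.
It provides, for a sequence $(m_n)_n$ in $M^\infty(\lambda,X)$, measures
$G_n\in\conv\{m_n,m_{n+1},\dots\}$ whose weak*-densities $\rho(G_n)$ have the
following property. For almost every $\omega$, the sequence
$(\rho(G_n)(\omega)\otimes e_n)_n$ in $X^{**}\pt c_0$ is weakly Cauchy or, from
some term on, equivalent to the $\ell_1$-basis. The words ``from some term
on'' are missing from the statement in \cite{R2}. They are present in the
proof in \cite{R1} on which it rests, and they cannot be omitted
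(Example~\ref{ex:tail}).

The only earlier proof we know reduces the theorem to the construction of
\cite{R1}, which follows \cite{T}. That construction derives a measurable
family of weak*-compact sets of operators along the countable ordinals,
passing to new convex combinations at each stage. It then selects a measurable
dyadic tree of open sets, and the whole process is repeated for each pair of
rationals.

We replace all of this by a direct argument that uses two symmetries of the
unit ball of $\mathcal L(X^{**},\ell_1)$. Invariance under changes of sign
makes the problem one-sided, so no tree is needed. Invariance under
permutations lets us move a distant coordinate of an operator to the front
without changing its behaviour at infinity. We can therefore build the
$\ell_1$-sequence one term at a time. The finite initial segments that might
occur form a countable set, and a single minimization, made in advance,
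prepares for all of them.

Several ingredients are borrowed. Stabilizing an upper limit under convex
combinations, combining this with Mazur's lemma, and extracting a subsequence
with summable exceptional sets all come from \cite{T} and
\cite[Lemmas~2 and~5]{R1}. The plan of first deciding every finite segment and
then extending the good ones is the Galvin--Prikry method \cite{GP}, in the
form used by Behrends \cite[Section~2]{B} for Rosenthal's theorem. The
observation that an average can reach a stabilized supremum only if its terms
do appears in \cite[Section~6]{B}, following \cite{HJ}. Our contribution is the
choice of the quantities to be stabilized, together with the extension step
(Lemma~\ref{lem:extend}) that this choice makes possible.

Section~2 collects the elementary facts we need. In Section~3 we prove the
dichotomy, for every Banach space and with no appeal to the results of
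\cite{T,R1,R2}. We then treat the companion result \cite[Theorem~3.2]{R2},
which returns from densities to measures. Section~4 contains two examples; the
second shows that parts (a) and (b) of that companion result need a
hypothesis on $X$. All references to \cite{R1,R2} are to the arXiv versions.
For standard facts on vector measures and tensor products see \cite{DU}.

\section{Preliminaries}

Scalars are real. (For complex scalars, take real parts, replace signs by
unimodular numbers, and approximate these by roots of unity in
Lemma~\ref{lem:norm}.) We take $\lambda$ to be complete, as is usual when
liftings are used. This costs nothing in the dichotomy, since measures
dominated by $\lambda$ extend to the completion.

For a Banach space $E$, the dual of $E\pt c_0$ is $\mathcal L(E,\ell_1)$. We
identify its unit ball with
\[
K(E)=\Bigl\{T=(t_j)_{j\ge1}\subset E^*:\ \sum_j|t_j(x)|\le\|x\|
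\text{ for all }x\in E\Bigr\},
\]
where $\langle T,x\otimes e_j\rangle=t_j(x)$. This set is stable under
permuting the $t_j$, changing their signs, and replacing some of them by $0$.
Hence the norm
\[
\Bigl\|\sum_{i\le k}x_i\otimes e_i\Bigr\|
=\sup_{T\in K(E)}\sum_{i\le k}t_i(x_i)
\]
does not increase when terms are deleted, and it is unchanged when
$e_1,\dots,e_k$ are replaced by any $k$ distinct unit vectors. Alternating the
signs of the $t_j$ shows that $(x_n\otimes e_n)_n$ is weakly Cauchy if and only
if it is weakly null, that is, if and only if $t_n(x_n)\to0$ for every
$T\in K(E)$.

For a normed space $Y$, let $B_k(Y)$ be the set of $(y_1,\dots,y_k)\in Y^k$
such that $\|\sum_i\pm y_i\|\le1$ for all choices of signs.

\begin{lem}\label{lem:norm}
If $x_1,\dots,x_k\in Y^*$, then the norm in $Y^*\pt c_0$ satisfies
\[
\Bigl\|\sum_{i\le k}x_i\otimes e_i\Bigr\|
=\sup_{y\in B_k(Y)}\sum_{i\le k}\langle x_i,y_i\rangle .
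\]
\end{lem}

\begin{proof}
The initial segments of length $k$ of the elements of $K(Y^*)$ form the set
$B_k(Y^{**})$. Let $Z$ be $Y^k$ with unit ball $B_k(Y)$. The map
$y\mapsto(\sum_i\sigma_iy_i)_{\sigma\in\{-1,1\}^k}$ embeds $Z$ isometrically in
the $\ell_\infty$-sum of $2^k$ copies of $Y$. Its second adjoint is an isometry
given by the same formula, so the unit ball of $Z^{**}$ is $B_k(Y^{**})$. Now
apply Goldstine's theorem.
\end{proof}

From now on $X\subset E=Y^*$, in one of two ways: either $Y=X^*$ and
$E=X^{**}$, or $X$ is itself the dual of $Y$ and $E=X$. Fix a lifting $\rho$ of
$L^\infty(\lambda)$, that is, a positive, linear, multiplicative choice of
bounded measurable representatives with $\rho(1)=1$ (see \cite{IT}). For $g$ in
the linear span of $M^\infty(\lambda,X)$, the weak*-density
$\rho(g):\Omega\to E$ is defined by
\[
\langle\rho(g)(\omega),y\rangle
=\rho\Bigl(\frac{d\langle g,y\rangle}{d\lambda}\Bigr)(\omega),
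\qquad y\in Y.
\]
We abbreviate $\rho(g)$ to $\tilde g$. For every $\omega$ the map
$g\mapsto\tilde g(\omega)$ is linear, and $\|\tilde g(\omega)\|\le1$ if
$|g|\le\lambda$. The next lemma is the usual argument for suprema of lifted
functions.

\begin{lem}\label{lem:meas}
Let $g_1,\dots,g_k$ lie in the span of $M^\infty(\lambda,X)$. Then
$N(\omega)=\|\sum_i\tilde g_i(\omega)\otimes e_i\|$ is measurable. It agrees
a.e.\ with the supremum of countably many of the functions
$\psi_y=\sum_i\langle\tilde g_i(\cdot),y_i\rangle$, $y\in B_k(Y)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:norm}, $N=\sup_y\psi_y$. Choose countably many $\psi_y$ whose
supremum $\psi$ has the largest possible integral. For every $y$ we have
$\psi_y\le\psi$ a.e., and so $\psi_y=\rho(\psi_y)\le\rho(\psi)$ everywhere.
Thus $\psi\le N\le\rho(\psi)$, and the two outer functions agree a.e.
\end{proof}

Finally, every bounded function $u:\Omega\to\mathbb R$ has a \emph{measurable
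envelope}. This is a bounded measurable function $u^*$ such that $u^*\ge u$
everywhere, and $u^*\le v$ a.e.\ whenever $v$ is measurable and $v\ge u$ a.e.
To obtain it, take the infimum of a sequence of bounded measurable majorants of
$u$ whose integrals tend to the least possible value.

\section{Sequences generating complemented copies of $\ell_1$ in $M(\Omega,X)$}

The following is the main theorem of \cite{R2}. Our choice of $E$ also covers
its variant for dual spaces, \cite[Remark~3.3]{R2}.

\begin{thm}\label{thm:main}
For every sequence $(m_n)_n$ in $M^\infty(\lambda,X)$ there are
$G_n\in\conv\{m_n,m_{n+1},\dots\}$ and measurable sets $C$ and $L$ with
$\lambda(C\cup L)=1$ such that:
\begin{itemize}
\item[(a)] if $\omega\in C$, then $(\rho(G_n)(\omega)\otimes e_n)_{n\ge1}$ is
weakly null, and so weakly Cauchy, in $E\pt c_0$;
\item[(b)] if $\omega\in L$, then for some $k$ the sequence
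$(\rho(G_n)(\omega)\otimes e_n)_{n\ge k}$ is equivalent to the $\ell_1$-basis
in $E\pt c_0$.
\end{itemize}
In {\rm(b)} one may take any $k$ such that $\rho(G_n)(\omega)\ne0$ for all
$n\ge k$. In particular $k=1$ works unless a term vanishes.
\end{thm}

\begin{proof}
Let $D$ be the countable set of rational convex combinations of the $m_n$. For
sequences $G=(G_n)_n$ and $H=(H_n)_n$ in $D$, write $H\prec G$ if, for all
large $n$, the term $H_n$ is a rational convex combination of
$G_n,G_{n+1},\dots$. This relation is transitive. For $T=(t_j)_j\in K(E)$ put
\[
\tau(T,G,\omega)=\lim_{n\to\infty}\ \sup_{i,j\ge n}\
t_j\bigl(\tilde G_i(\omega)\bigr).
\]
This number is unchanged when two terms of $T$ are exchanged. By convexity,
$\tau(T,H,\omega)\le\tau(T,G,\omega)$ whenever $H\prec G$.

Let $S$ be the countable set of lists $s=(\ep;g_1,\dots,g_k)$ with
$\ep\in\mathbb Q\cap(0,1)$, $k\ge0$ and $g_l\in D$. We write $s\cat g$ for the
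list $s$ with $g$ appended. Set
\[
K_s(\omega)=\bigl\{T\in K(E):\ t_l(\tilde g_l(\omega))>\ep
\text{ for } 1\le l\le k\bigr\},
\]
and let $d_s(G)$ be a measurable envelope of the function
\begin{equation}\label{eq:d}
\omega\longmapsto
\sup\bigl(\{\ep\}\cup\{\tau(T,G,\omega):T\in K_s(\omega)\}\bigr).
\end{equation}
Then $\ep\le d_s(G)\le1$ a.e., and $H\prec G$ implies $d_s(H)\le d_s(G)$ a.e.
We first make all these functions stable.

\begin{lem}\label{lem:stable}
There is a sequence $G$ in $D$, with $G_n\in\conv\{m_n,m_{n+1},\dots\}$ for all
$n$, such that $d_s(H)=d_s(G)$ a.e.\ for every $s\in S$ and every $H\prec G$.
\end{lem}

\begin{proof}
Fix weights $w_s>0$ with sum $1$ and put $I(H)=\sum_sw_s\int d_s(H)\,d\lambda$.
Starting from $G^{(0)}=(m_n)_n$, choose $G^{(p+1)}\prec G^{(p)}$ with
\[
I(G^{(p+1)})\le\inf\{I(H):H\prec G^{(p)}\}+2^{-p}.
\]
Changing finitely many terms does not affect $I$, so we may assume that the
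condition defining $G^{(p+1)}\prec G^{(p)}$ holds for every $n$. Put
$G_n=G_n^{(n)}$. Then $G_n\in\conv\{m_n,m_{n+1},\dots\}$, and $G\prec G^{(p)}$
for all $p$. If $H\prec G$, then $I(G)\le I(G^{(p+1)})\le I(H)+2^{-p}$ for all
$p$, so $I(G)\le I(H)$. Since $d_s(H)\le d_s(G)$ a.e.\ for each $s$, equality
holds a.e.\ for each $s$.
\end{proof}

Fix this $G$. For $s=(\ep;g_1,\dots,g_k)$ let
\[
A_s=\{\omega:\ d_s(G)(\omega)>\ep\}.
\]
The next lemma says that a far enough term of $G$ can be appended to $s$ at the
cost of an arbitrarily small part of $A_s$.

\begin{lem}\label{lem:extend}
For every $s\in S$ we have $\lambda(A_s\setminus A_{s\cat G_n})\to0$ as
$n\to\infty$.
\end{lem}

\begin{proof}
Write $s=(\ep;g_1,\dots,g_k)$, and let $\chi_n$ be the indicator function of
$\Omega\setminus A_{s\cat G_n}$. By weak compactness in $L^2(\lambda)$, it is
enough to show that every weak limit $\varphi$ of a subsequence of $(\chi_n)_n$
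vanishes a.e.\ on $A_s$. By Mazur's lemma there are rational convex
combinations $\varphi_n=\sum_{i\ge n}a_{ni}\chi_i$ that converge to $\varphi$
a.e. Put $H_n=\sum_{i\ge n}a_{ni}G_i$, so that $H\prec G$.

Fix $\omega$ with $\varphi_n(\omega)\to\varphi(\omega)$, and suppose that
$T\in K_s(\omega)$ satisfies $\tau(T,H,\omega)>\ep$. Then also
$\tau(T,G,\omega)>\ep$. We claim that
\begin{equation}\label{eq:swap}
t_j\bigl(\tilde G_i(\omega)\bigr)\le\ep
\qquad\text{whenever } j>k \text{ and } \chi_i(\omega)=1 .
\end{equation}
If not, exchanging $t_j$ and $t_{k+1}$ produces an element $T'$ of
$K_{s\cat G_i}(\omega)$ with $\tau(T',G,\omega)=\tau(T,G,\omega)>\ep$. This puts
$\omega$ in $A_{s\cat G_i}$, contradicting $\chi_i(\omega)=1$.

Let $\eta>0$. Since $\tau(T,G,\omega)\le d_s(G)(\omega)$, we have
$t_j(\tilde G_i(\omega))\le d_s(G)(\omega)+\eta$ for all large $i$ and $j$. Use
this bound when $\chi_i(\omega)=0$, use \eqref{eq:swap} when
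$\chi_i(\omega)=1$, and average with the weights $a_{ni}$. For all large $n$
and $j$ we get
\[
t_j\bigl(\tilde H_n(\omega)\bigr)\le
\ep\,\varphi_n(\omega)+(1-\varphi_n(\omega))\bigl(d_s(G)(\omega)+\eta\bigr).
\]
Hence $\tau(T,H,\omega)\le v(\omega)$, where $v=\ep\varphi+(1-\varphi)d_s(G)$.

The function $v$ is measurable and $v\ge\ep$ a.e. It therefore majorizes a.e.\
the function \eqref{eq:d} associated with $H$, and so $d_s(H)\le v$ a.e. But
$d_s(H)=d_s(G)$ a.e.\ by Lemma~\ref{lem:stable}. Thus
$\varphi\cdot(d_s(G)-\ep)\le0$ a.e., and $\varphi=0$ a.e.\ on $A_s$.
\end{proof}

We return to the theorem. For $s=(\ep;g_1,\dots,g_k)$, let $F_s$ be the set of
$\omega$ such that
\begin{equation}\label{eq:lower}
\Bigl\|\sum_{l\le k}a_l\,\tilde g_l(\omega)\otimes e_l\Bigr\|
\ge\ep\sum_{l\le k}|a_l|\qquad\text{for all scalars }a_l .
\end{equation}
Rational $a_l$ suffice here, so $F_s$ is measurable by Lemma~\ref{lem:meas}. If
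$K_s(\omega)$ contains some $T$, changing the signs of its terms shows that
$\omega\in F_s$. So the function \eqref{eq:d} equals $\ep$ off $F_s$. The same
is then true a.e.\ of its envelope, which means that
$\lambda(A_s\setminus F_s)=0$.

Enumerate $\mathbb Q\cap(0,1)$ as $(\ep_p)_{p\ge1}$. We choose
$n_1<n_2<\cdots$ recursively. At step $k$, let $S_k$ be the finite set of lists
\[
(\ep_p;G_{n_j},G_{n_{j+1}},\dots,G_{n_{k-1}}),\qquad 1\le p,j\le k,
\]
where $j=k$ gives the list $(\ep_p)$ with no measures. By
Lemma~\ref{lem:extend} we can choose $n_k$ so large that
\[
R_k=\bigcup_{s\in S_k}\bigl(A_s\setminus A_{s\cat G_{n_k}}\bigr)
\quad\text{satisfies}\quad\lambda(R_k)<2^{-k}.
\]
Let $\Omega_0$ be the set of points that lie in only finitely many $R_k$ and in
none of the sets $A_s\setminus F_s$. By the Borel--Cantelli lemma,
$\lambda(\Omega_0)=1$. Put
\[
L=\Omega_0\cap\bigcup_pA_{(\ep_p)},\qquad C=\Omega_0\setminus L .
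\]
We show that the sequence $(G_{n_k})_k$ has the required properties. Note that
$G_{n_k}\in\conv\{m_k,m_{k+1},\dots\}$.

Let $\omega\in C$ and $T\in K(E)$. Then $\tau(\pm T,G,\omega)\le\ep_p$ for
every $p$, so $t_k(\tilde G_{n_k}(\omega))\to0$. This is (a).

Let $\omega\in L$, say $\omega\in A_{(\ep_p)}$. Take $j\ge p$ such that
$\omega\notin R_k$ for all $k\ge j$. By induction on $k\ge j$, the point
$\omega$ lies in $A_s$, and hence in $F_s$, for each
$s=(\ep_p;G_{n_j},\dots,G_{n_k})$. By \eqref{eq:lower}, the sequence
$(\tilde G_{n_k}(\omega)\otimes e_k)_{k\ge j}$ satisfies a lower
$\ell_1$-estimate with constant $\ep_p$. Its terms have norm at most $1$, so
(b) follows.

Finally, deleting terms does not increase the norm of a sum
$\sum_i x_i\otimes e_i$. So a lower $\ell_1$-estimate survives, with a smaller
constant, when finitely many nonzero terms are put in front. This gives the
last assertion.
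\end{proof}

\begin{remark}
The proof loses nothing in the constants. For $\omega\in\Omega_0$ and every
positive $\ep<\sup_{T\in K(E)}\limsup_k t_k(\tilde G_{n_k}(\omega))$, it gives a
tail that satisfies the lower $\ell_1$-estimate with constant $\ep$.

The lifting was needed only to have bounded densities that depend linearly on
the measures and for which the sets $F_s$ are measurable. The same argument
therefore applies to uniformly bounded, strongly measurable functions with
values in any Banach space. This is the case to which \cite[Theorem~1]{R1} is
reduced at the start of its proof.
\end{remark}

We now pass from the densities back to the measures. Part (b) below is
\cite[Theorem~3.2(c)]{R2}. Part (a) is \cite[Theorem~3.2(a),(b)]{R2} with an
added hypothesis. The hypothesis holds for all dual spaces, and
Example~\ref{ex:BP} shows that it cannot simply be dropped.

\begin{thm}\label{thm:transfer}
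Let $(m_n)_n$ be a sequence in $M^\infty(\lambda,X)$.
\begin{itemize}
\item[(a)] Suppose that $X$ is complemented in $E$. If
$(\rho(m_n)(\omega)\otimes e_n)_n$ is weakly Cauchy in $E\pt c_0$ for a.e.\
$\omega$, then $(m_n\otimes e_n)_n$ is weakly null in $M(\Omega,X)\pt c_0$.
\item[(b)] Let $X$ be arbitrary. If, for each $\omega$ in a set of positive
measure, some tail of $(\rho(m_n)(\omega)\otimes e_n)_n$ is equivalent to the
$\ell_1$-basis, then so is some tail of $(m_n\otimes e_n)_n$ in
$M(\Omega,X)\pt c_0$.
\end{itemize}
\end{thm}

\begin{proof}
Let $g_1,\dots,g_k$ and $N$ be as in Lemma~\ref{lem:meas}. We first show that
\begin{equation}\label{eq:int}
\int N\,d\lambda\le
\Bigl\|\sum_ig_i\otimes e_i\Bigr\|_{M(\Omega,X)\pt c_0}
\le\|P\|\int N\,d\lambda .
\end{equation}
The first inequality holds for every $X$, and the second whenever $P$ is a
projection of $E$ onto $X$.

Let $W$ be the space of $Y$-valued simple functions with the supremum norm. Its
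dual is the space of finitely additive $E$-valued measures of bounded
variation, which contains $M(\Omega,X)$ isometrically. The elements of $B_k(W)$
are the simple functions $f$ with values in $B_k(Y)$. By Lemma~\ref{lem:norm},
the norm of $\sum_ig_i\otimes e_i$ in $W^*\pt c_0$ is the supremum of
$\int\sum_i\langle\tilde g_i,f_i\rangle\,d\lambda$ over these $f$. Each
integrand is at most $N$, and the maximum of finitely many $\psi_y$ is such an
integrand. So, by Lemma~\ref{lem:meas}, the supremum is $\int N\,d\lambda$.
The inclusion $M(\Omega,X)\subset W^*$ now gives the first inequality.

By the Yosida--Hewitt theorem \cite[Theorem~I.5.8]{DU}, taking the countably
additive part is a contractive projection of $W^*$ onto $M(\Omega,E)$.
Following it by $m\mapsto P\circ m$ gives a projection onto $M(\Omega,X)$ of
norm at most $\|P\|$. This proves the second inequality.

For (b), let $L_{k,p}$ be the set of $\omega$ at which
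$(\tilde m_n(\omega)\otimes e_n)_{n\ge k}$ satisfies the lower
$\ell_1$-estimate with constant $1/p$. These sets are measurable, and one of
them has positive measure. By \eqref{eq:int}, $(m_n\otimes e_n)_{n\ge k}$
satisfies the lower estimate with constant $\lambda(L_{k,p})/p$.

For (a), let $(t_n)_n\in K(M(\Omega,X))$ and write $m_n^A=m_n(\,\cdot\cap A)$.
The set function $A\mapsto t_n(m_n^A)$ is additive and bounded in modulus by
$\lambda(A)$, so it has a density $h_n$ with $|h_n|\le1$. Since $\rho$ is
multiplicative, $\rho(m_n^A)=\rho(1_A)\tilde m_n$. For finitely supported
$(a_n)_n$ and $A\in\Sigma$, \eqref{eq:int} gives
\[
\int_A\sum_na_nh_n\,d\lambda=\sum_na_nt_n(m_n^A)
\le\|P\|\int_A\Bigl\|\sum_na_n\tilde m_n(\omega)\otimes e_n\Bigr\|\,d\lambda .
\]
Hence, outside a single null set,
$\sum_na_nh_n(\omega)\le\|P\|\,\|\sum_na_n\tilde m_n(\omega)\otimes e_n\|$ for
all rational, and so for all real, finitely supported $(a_n)_n$. For such
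$\omega$ the Hahn--Banach theorem gives a functional on $E\pt c_0$ with value
$h_n(\omega)$ at $\tilde m_n(\omega)\otimes e_n$ for every $n$. The latter
sequence is weakly null for a.e.\ $\omega$, so $h_n\to0$ a.e. By dominated
convergence, $t_n(m_n)=\int h_n\,d\lambda\to0$.
\end{proof}

\section{Two examples in $M([0,1],X)$}

Here $\lambda$ is Lebesgue measure on $\Omega=[0,1]$ and $E=X^{**}$. Neither
example is used in the proofs above.

\begin{example}\label{ex:tail}
\emph{In Theorem~\ref{thm:main}{\rm(b)} one cannot always take $k=1$.}
Let $X=\ell_1$ and $m_n(A)=\lambda(A\cap[2^{-n},1])\,e_n^*$, and take any
$G_n\in\conv\{m_n,m_{n+1},\dots\}$. For a.e.\ $\omega$ and all large $n$, the
vector $\tilde G_n(\omega)$ is a convex combination of
$e_n^*,e_{n+1}^*,\dots$. Along a subsequence these vectors have disjoint
supports. For $n$ in that subsequence let $t_n$ be the sum of the coordinates
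over the support of $\tilde G_n(\omega)$, and let $t_n=0$ otherwise. Composing
with the contractive projection of $\ell_1^{**}$ onto $\ell_1$ gives an element
of $K(E)$ with $t_n(\tilde G_n(\omega))=1$ infinitely often. So the weakly
Cauchy alternative fails a.e. On the other hand, $\tilde G_1$ vanishes a.e.\ on
some interval $[0,\delta]$, and there the full sequence is not equivalent to
the $\ell_1$-basis.
\end{example}

\begin{example}\label{ex:BP}
\emph{Theorem~\ref{thm:transfer}{\rm(a)} fails for some separable $X$ if the
complementation hypothesis is removed.}
Let $V$ be the $\ell_1$-sum of countably many copies of $c_0$, with norm
$\|v\|=\sum_n\sup_k|v(n,k)|$ and unit vectors $u_{n,k}$. Bourgain and Pisier
\cite{BP} proved that every separable Banach space embeds isometrically in a
separable $\mathcal L_\infty$-space in such a way that the quotient has the
Radon--Nikod\'ym property. Let $X\supset V$ be such a space, and let
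$q:X\to X/V$ be the quotient map.

The bidual of an $\mathcal L_\infty$-space is injective \cite{LR}, and so is
complemented in a space of continuous functions on a compact set. Operators
from such a space into a space containing no copy of $c_0$ are weakly compact
\cite[Section~VI.2]{DU}. By Schur's theorem, every operator
$X^{**}\to\ell_1$ is therefore compact. Consequently $(x_n\otimes e_n)_n$ is
weakly null in $X^{**}\pt c_0$ for \emph{every} bounded sequence $(x_n)_n$ in
$X^{**}$.

Let $(r_k)_k$ be the Rademacher functions, and define
$m_n\in M^\infty(\lambda,X)$ by
\[
m_n(A)=\sum_k\Bigl(\int_Ar_k\,d\lambda\Bigr)u_{n,k}.
\]
For $m\in M(\Omega,X)$, let $m_a$ be its $\lambda$-continuous part. The map
$m\mapsto m_a$ is a contractive projection \cite[Theorem~I.5.9]{DU}. Put
$z_k(m)=\int r_k\,dm_a$, so that $\|z_k(m)\|\le\|m\|$. The measure
$q\circ m_a$ has a Bochner density, and approximating it by simple functions
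shows that $\|qz_k(m)\|\to0$. Choose $v_k\in V$ with $\|z_k(m)-v_k\|\to0$. For a
fixed free ultrafilter $\mathcal U$ on $\mathbb N$, set
\[
t_n(m)=\lim_{k\to\mathcal U}v_k(n,k).
\]
This does not depend on the choice of the $v_k$, it is linear in $m$, and
$\sum_n|t_n(m)|\le\lim_{\mathcal U}\|v_k\|\le\|m\|$. Since $z_k(m_p)=u_{p,k}$,
we have $t_n(m_p)=\delta_{np}$. Thus $(m_n)_n$ spans a complemented copy of
$\ell_1$ in $M(\Omega,X)$, and $(m_n\otimes e_n)_n$ is equivalent to the
$\ell_1$-basis. Yet $(\rho(m_n)(\omega)\otimes e_n)_n$ is weakly null for every
$\omega$.
\end{example}

The proof of \cite[Theorem~3.2(a),(b)]{R2} depends on the density statement
\cite[Lemma~2.3]{R2}. That statement would give the upper estimate in
\eqref{eq:int}, with constant $1$, for all $X$, so it also fails for the space
of Example~\ref{ex:BP}. This affects neither Theorem~\ref{thm:main} nor the
case of dual spaces.

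\begin{thebibliography}{99}

\bibitem{B} E. Behrends, \emph{New proofs of Rosenthal's $\ell^1$-theorem and
the Josefson--Nissenzweig theorem}, Bull. Polish Acad. Sci. Math. \textbf{43}
(1995); arXiv:math/9403211.

\bibitem{BP} J. Bourgain and G. Pisier, \emph{A construction of
$\mathcal L_\infty$-spaces and related Banach spaces}, Bol. Soc. Brasil. Mat.
\textbf{14} (1983), 109--123.

\bibitem{DU} J. Diestel and J. J. Uhl, Jr., \emph{Vector Measures}, Math.
Surveys 15, Amer. Math. Soc., Providence, RI, 1977.

\bibitem{GP} F. Galvin and K. Prikry, \emph{Borel sets and Ramsey's theorem},
J. Symbolic Logic \textbf{38} (1973), 193--198.

\bibitem{HJ} J. Hagler and W. B. Johnson, \emph{On Banach spaces whose dual
balls are not weak* sequentially compact}, Israel J. Math. \textbf{28} (1977),
325--330.

\bibitem{IT} A. Ionescu Tulcea and C. Ionescu Tulcea, \emph{Topics in the
Theory of Lifting}, Springer, 1969.

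\bibitem{LR} J. Lindenstrauss and H. P. Rosenthal, \emph{The $\mathcal L_p$
spaces}, Israel J. Math. \textbf{7} (1969), 325--349.

\bibitem{R1} N. Randrianantoanina, \emph{Complemented copies of $\ell^1$ and
Pe{\l}czy\'nski's property (V*) in Bochner function spaces}, Canad. J. Math.
\textbf{48} (1996); arXiv:math/9410204.

\bibitem{R2} N. Randrianantoanina, \emph{Complemented copies of $\ell_1$ in
spaces of vector measures and applications}, arXiv:math/9511206 (1995).

\bibitem{T} M. Talagrand, \emph{Weak Cauchy sequences in $L^1(E)$}, Amer. J.
Math. \textbf{106} (1984), 703--724.

\end{thebibliography}

\end{document}
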